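# CYCLES MOD $k$, $\mathbb Z_k$-SUBMANIFOLDS, AND THE SIZE OF SINGULAR SETS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every $k\ge3$ and in every codimension, the optimal codimension of the singular set in the approximation of cycles mod $k$ by embedded $\mathbb Z_k$-manifolds. This answers two questions of Caldini and Skorobogatova in the range they left open.

## 1. Introduction

This paper is about approximating $m$-dimensional cycles mod $k$ in a closed oriented Riemannian manifold $M^{m+n}$ by smooth objects of almost the same area. The appropriate smooth objects are the $\mathbb Z_k$-manifolds of Morgan and Sullivan [10], in which $k$ oriented sheets meet along a common boundary, called the Bockstein.

Almgren, Browder, Caldini and De Lellis [1] showed that an integral cycle can be approximated by cycles which are smooth submanifolds outside a set of dimension $m-5$. No singularities are needed if its homology class contains a submanifold. The unoriented case is treated in [4].

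Caldini and Skorobogatova [5] posed the two corresponding questions mod $k$. Can a cycle be approximated by embedded $\mathbb Z_k$-manifolds whenever its class contains one? How large a singular set is needed in general? For $n\ge\min\{5,m+1\}$ they answered the first question affirmatively, and obtained the bound $m-5$ for the second, which is sharp for $k=3$. They left open the remaining codimensions, and asked how the answer depends on the conditions imposed on the normal bundle of the Bockstein.

Let $p$ be the smallest odd prime dividing $k$, with $p=\infty$ if $k$ is a power of $2$, and set
$$c=\min\{\,n+1,\ 2p-1\,\}.$$
We prove that the first question has a positive answer in every codimension, and that a singular set of dimension $m-c$ always suffices. For all $k\ge3$, $n\ge1$ and $m\ge c+2$ this dimension cannot be lowered, whatever the way in which the sheets approach the Bockstein. Thus the bound $m-5$ extends to $n=4$, is false for $n\le3$, and can be improved when $n\ge5$ and $3\nmid k$.

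In section 2 we construct a Thom space for embedded $\mathbb Z_k$-manifolds and solve its lifting problem. The approximation theorem is proved in section 3. In section 4 we prove optimality. The obstruction in low codimension is the identity $x\cup\beta x=0$, satisfied by the dual class of every embedded $\mathbb Z_k$-manifold with $k\ge3$. In section 5 we apply the same obstruction to area-minimising cycles mod $3$.

## 2. Realisation of cycles by $\mathbb Z_k$-submanifolds

Throughout, $m,n\ge1$ and $k\ge3$. Let $W$ be an oriented $(m+n)$-manifold, not necessarily compact.

Consider an oriented $m$-manifold whose boundary is identified with $k$ disjoint copies of an oriented manifold $\delta$. A *$\mathbb Z_k$-submanifold* $\Sigma\subset W$ is its image under a proper smooth immersion which identifies the $k$ copies of $\delta$ and is otherwise injective. The sheets may be tangent to each other along $\delta$. We call $\Sigma$ *planar* if $\delta$ has a tubular neighbourhood $\eta\oplus\mathbb C$, with $\eta$ of rank $n-1$, in which $\Sigma$ consists of the rays through the $k$-th roots of unity.

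The locally finite fundamental class of $\Sigma$ has a Poincaré dual in $H^n(W;\mathbb Z_k)$, the *dual class* of $\Sigma$. If $W$ is open in $M$ and $\tau\in H_m(M;\mathbb Z_k)$, we say that $\Sigma$ *represents $\tau$ on $W$* if its dual class is the restriction of the Poincaré dual of $\tau$.

Each sheet leaves $\delta$ with non-zero normal derivative. So the projection to $\delta$ and the distance from $\delta$ are coordinates on a collar of the sheet. Hence $\Sigma$ meets the boundary of a thin tubular neighbourhood of $\delta$ transversely, in $k$ disjoint sections.

Accordingly, a *marked bundle* is an oriented vector bundle $\xi$ of rank $n+1$ together with $k$ disjoint sections of its sphere bundle. The union of the sections has a Pontryagin–Thom map
$$\kappa\colon S(\xi)\to \mathrm{MSO}(n),$$
of degree $k$ on each fibre. Take $\xi=\gamma_{n-1}\oplus\mathbb C$ over $\mathrm{BSO}(n-1)$, marked by the roots of unity, and define
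$$Y=\mathrm{MSO}(n)\cup_\kappa D(\xi).$$
Equivalently, $Y$ is the mapping cone of
$$\mathrm{MSO}(n-1)\wedge S^1\xrightarrow{\ 1\wedge k\ }\mathrm{MSO}(n-1)\wedge S^1\longrightarrow \mathrm{MSO}(n).\tag{1}$$
For $n=1$ this means $Y=S^1\cup_k e^2$.

Let $Y'$ denote either $Y$, or the result of attaching to $Y$ in the same way the disc bundle of one more marked bundle over a closed manifold. The cells attached to $\mathrm{MSO}(n)$ have dimension at least $n+1$, and those of dimension $n+1$ are attached with degree $k$. So $Y'$ is $(n-1)$-connected with $\pi_n=\mathbb Z_k$. The Thom class therefore extends to a class $u\in H^n(Y';\mathbb Z_k)$, and
$$u\colon Y'\to K(\mathbb Z_k,n)\quad\text{is $(n+1)$-connected.}\tag{2}$$

**Lemma 1.** *Let $A\subset W$ be closed and let $f\colon W\to Y'$ be continuous. Assume that near $A$ the map $f$ takes values in $\mathrm{MSO}(n)$ and is transverse to the zero section, with preimage $\Gamma$. Then there is a $\mathbb Z_k$-submanifold of $W$ which agrees with $\Gamma$ near $A$. It is planar if $Y'=Y$.*

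*Proof.* We replace the classifying spaces by large finite Grassmannians, and keep $f$ fixed near $A$. Make $f$ transverse to the zero sections of the attached disc bundles, and let $\delta$ be their preimage. After expanding the fibres radially, $f$ is a bundle map on a closed tubular neighbourhood $N$ of $\delta$ disjoint from $A$, and sends the rest of $W$ into $\mathrm{MSO}(n)$.

On $\partial N$ the map $f$ is given by $\kappa$, so it is transverse to the zero section, with preimage the $k$ marked sections. Apply Thom transversality on $W\setminus\operatorname{int}N$, relative to $A\cup\partial N$. This gives a co-oriented submanifold bounded by these sections, which we may take to be radial in a collar of $\partial N$. Add the radial segments joining the sections to $\delta$. The $k$ sheets induce the same orientation on $\delta$, because all the sections are co-oriented by the fibres of $\partial N$. $\square$

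**Theorem 1.** *Let $X$ be a complex of dimension at most $n+c-1$. Then every class in $H^n(X;\mathbb Z_k)$ is of the form $f^*u$ for some $f\colon X\to Y$.*

*Proof.* If $n=1$, then $c=2$ and the claim follows from (2). Assume $n\ge2$, and put $E=\Sigma^n\mathrm{MSO}/k$.

We first lift the given class to $\Omega^\infty E$. The spectrum $E$ is the product of its localisations at the primes $\ell$ dividing $k$. At $\ell=2$ the spectrum $\mathrm{MSO}$ is a sum of Eilenberg–MacLane spectra [12], so there is no obstruction. At odd $\ell$ it contains $\mathrm{BP}$ as its bottom summand [3]. The fibre of $\mathrm{BP}/k\to H\mathbb Z_{(\ell)}/k$ has no homotopy below degree $2\ell-2$. So the obstructions lie in degrees at least $n+2\ell-1>\dim X$, and vanish.

Stabilising (1) gives a map $\Sigma^\infty Y\to E$. Since $\dim X\le2n$, it remains to show that its adjoint
$$a\colon Y\to\Omega^\infty E$$
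is $2n$-connected. Both spaces are simply connected and of finite type. By [11, Théorème II.6] it suffices to prove, for every prime $\ell$, that $a^*$ is bijective on mod $\ell$ cohomology below degree $2n$ and injective in degree $2n$.

The pair $(\mathrm{BSO},\mathrm{BSO}(j))$ is $j$-connected, so the cofibre of $\Sigma^\infty\mathrm{MSO}(j)\to\Sigma^j\mathrm{MSO}$ is $2j$-connected. Using this for $j=n$ and $j=n-1$ in (1), we see that the cofibre of $\Sigma^\infty Y\to E$ is $2n$-connected. Thus $H^i(E)\to H^i(Y)$ is bijective for $i<2n$ and injective for $i=2n$.

Call a class on $\Omega^\infty E$ *stable* if it comes from $E$. The map $H^i(E)\to H^i(\Omega^\infty E)$ is bijective for $0<i<2n$, and in degree $2n$ every primitive class is stable [14]. So we only have to show that a class $y\in H^{2n}(\Omega^\infty E;\mathbb Z_\ell)$ with $a^*y=0$ is stable.

If $\ell\nmid k$, the group is zero. Otherwise let $\iota$ generate $H^n(\Omega^\infty E;\mathbb Z_\ell)$. The reduced coproduct of $y$ is $\lambda\,\iota\otimes\iota$ for some $\lambda\in\mathbb Z_\ell$, and there are three cases.

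* If $\ell=2$, then $\Omega^\infty E$ is $2$-locally a product of Eilenberg–MacLane spaces. Their cohomology is generated by stable classes. The only decomposable class of degree $2n$ is $\iota^2=Sq^n\iota$, which is also stable.
* If $\ell$ and $n$ are odd, graded cocommutativity gives $\lambda=-\lambda$. So $y$ is primitive, hence stable.
* If $\ell$ is odd and $n$ is even, then $y-\frac\lambda2\iota^2$ is primitive, hence stable. Restrict to $\mathrm{MSO}(n)$, with Thom class $U$ and Euler class $e$. Stable classes restrict to polynomials in the Pontryagin classes times $U$, whereas $\iota^2$ restricts to $eU$. Since $e$ is not such a polynomial in $H^n(\mathrm{BSO}(n);\mathbb Z_\ell)$, the equation $a^*y=0$ forces $\lambda=0$. $\square$

*Remark* 1. The classifying space used in [5] is $\mathrm{MSO}(n-1)\wedge(S^1\cup_ke^2)$, which maps to $Y$. For odd $k$ its Thom class has square zero, so Theorem 1 fails for it when $n$ is even and $c=n+1$. The space $Y$ restricts the normal bundle only along the Bockstein, and leaves the normal bundles of the sheets free.

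## 3. Approximation in area

Let $M$ be a closed oriented Riemannian manifold of dimension $m+n$. Chains are rectifiable currents mod $k$, as in [7, 4.2.26], and $\mathbf M$ denotes their mass mod $k$. We write $[\![\Sigma]\!]$ for the chain defined by $\Sigma$, and $K^j$ for the $j$-skeleton of a triangulation $K$. The skeleton is empty if $j<0$.

**Theorem 2.** *Let $T$ be an $m$-dimensional cycle mod $k$ in $M$, and let $\varepsilon>0$.*

(a) *There are a smooth triangulation $K$ of $M$, a planar $\mathbb Z_k$-submanifold $\Sigma$ of $M\setminus K^{m-c}$, and a chain $R$ such that*
$$\mathcal H^m(\Sigma)\le\mathbf M(T)+\varepsilon,\qquad [\![\Sigma]\!]-T=\partial R,\qquad \mathbf M(R)\le\varepsilon .$$

(b) *If the homology class of $T$ is represented by a $\mathbb Z_k$-submanifold of $M$, then these three conditions can be met by a $\mathbb Z_k$-submanifold $\Sigma$ of all of $M$.*

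The plan of the proof is that of [1] and [5]: approximate by a simplicial cycle, repair it topologically near a skeleton, and squeeze the repaired part. We use the following standard facts about chains mod $k$; see [7, 4.2.26], [8] and [13].

(F1) Let $T$ be a cycle in Euclidean space and $\varepsilon>0$. Then $T=P+R_1+\partial R_2$, where $P$ is polyhedral, $\mathbf M(P)\le \mathbf M(T)+\varepsilon$ and $\mathbf M(R_i)\le\varepsilon$. All these chains are supported in any prescribed neighbourhood of the support of $T$.

(F2) Let $R$ be a chain in Euclidean space with polyhedral boundary, and $\varepsilon>0$. By the deformation theorem, $R=R'+\partial Q$ with $R'$ polyhedral, $\mathbf M(R')\le C\,\mathbf M(R)+\varepsilon$ and $\mathbf M(Q)\le\varepsilon$. Here $C$ depends only on the dimensions, and the supports lie in any prescribed neighbourhood of that of $R$.

(F3) An $m$-cycle in $M$ of sufficiently small mass $\mu$ bounds a chain of mass at most $C\mu$, where $C=C(M)$.

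(F4) A flat $j$-chain whose support has zero $\mathcal H^j$-measure vanishes.

We also need two lemmata, which are variants of results in [1] and [5]. We prove them in the form required here.

**Lemma 2.** *Given $T$ and $\varepsilon$, there are a smooth triangulation $K$ and a simplicial cycle mod $k$, $P=\sum\theta_\sigma\sigma$ with integers $\theta_\sigma\ge0$, such that $\sum\theta_\sigma\mathcal H^m(\sigma)\le\mathbf M(T)+\varepsilon$ and $T-P$ bounds a chain of mass at most $\varepsilon$.*

*Proof.* Embed $M$ isometrically in Euclidean space. Apply (F1) to $T$, and then (F2) to $R_1$. This gives a polyhedral cycle near $M$, of mass at most slightly larger than $\mathbf M(T)$, which differs from $T$ by the boundary of a chain of small mass.

The nearest point projection to $M$ has Lipschitz constant close to $1$ there. So we may replace $T$ by the image of a simplicial cycle mod $k$ under a map $g$ which is smooth on each simplex, and $\mathbf M(T)$ by the area of $g$ counted with multiplicities.

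Fix a smooth triangulation $\phi\colon|K_0|\to M$, with $|K_0|$ a Euclidean polyhedron. After composing $g$ with a generic small diffeomorphism, almost every point of its domain maps into an open top-dimensional simplex. The map $h=\phi^{-1}g$ is Lipschitz, and is smooth near almost every point.

Interpolate $h$ linearly on finer and finer subdivisions with simplices of bounded shape. Follow this by a fixed piecewise linear retraction of a neighbourhood of $|K_0|$ onto $|K_0|$. The resulting piecewise linear maps $h_j$ are uniformly Lipschitz and converge uniformly to $h$. Moreover $dh_j\to dh$ almost everywhere, since the open top simplices are convex and are fixed by the retraction.

By dominated convergence the areas of $\phi h_j$ tend to that of $g$. The short geodesic homotopies from $g$ to $\phi h_j$ have areas tending to zero. Finally, $h_j$ is simplicial after subdivision, so for large $j$ it gives the required cycle. $\square$

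**Lemma 3.** *Let $W$ be a Riemannian manifold, and let $Z_0\subset\dots\subset Z_d=Z$ be closed subsets such that each $Z_j\setminus Z_{j-1}$ is a $j$-dimensional submanifold, possibly empty. Let $U$ be an open neighbourhood of $Z$. Then there are an open neighbourhood $U'\subset U$ of $Z$ and a smooth proper map $\Phi\colon W\to W$ such that:*

(i) *$\|d\Phi\|\le C_d$, a constant depending only on $d$;*

(ii) *$d\Phi$ has rank at most $d$ on $U'$;*

(iii) *$\Phi$ is a limit, in the strong $C^1$ topology, of diffeomorphisms equal to the identity outside $U$.*

*Proof.* Start with $\Phi_{-1}=\mathrm{id}$ and $U_{-1}=Z_{-1}=\emptyset$. Suppose that $\Phi_{j-1}$ and $U_{j-1}$ have been found for $Z_{j-1}$, and put $B=Z_j\setminus Z_{j-1}$. Choose a smooth function $b\colon B\to[0,1]$ which equals $1$ near $B\setminus U_{j-1}$ and whose support is closed in $W$.

Choose a positive function $r$ on $B$ with $|dr|\le1$ and $r|db|\le1$. Take it so small that the tube of radius $r$ over the support of $b$ is embedded and closed in $W$, lies in $U\setminus Z_{j-1}$, and has $2$-bi-Lipschitz normal exponential coordinates $(y,v)$.

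Fix a non-increasing function $\psi$, equal to $1$ near $0$ and to $0$ near $1$. For a smooth function $\eta\colon B\to[0,1]$ define
$$\Psi_\eta(y,v)=\Bigl(y,\ \bigl(1-(1-\eta(y))\,b(y)\,\psi(|v|/r(y))\bigr)v\Bigr),$$
extended by the identity. If $\eta>0$, this is a diffeomorphism, since it has positive radial derivative. As $\eta\to0$ in the strong $C^1$ topology, $\Psi_\eta\to\Psi_0$ in the same topology. The conditions on $r$ bound $\|d\Psi_0\|$ by a universal constant.

The map $\Psi_0$ fixes $Z_j$ pointwise. It has rank $j$ near $B\setminus U_{j-1}$, and it sends a neighbourhood of $Z_j\cap U_{j-1}$ into $U_{j-1}$. Hence $\Phi_j=\Phi_{j-1}\circ\Psi_0$ has rank at most $j$ near $Z_j$. Property (iii) persists because composition of proper maps is continuous in the strong topology. $\square$

*Proof of Theorem 2.* Let $x\in H^n(M;\mathbb Z_k)$ be dual to the class of $T$. It suffices to obtain the estimates with $C\varepsilon$ in place of $\varepsilon$, where $C$ depends only on $M$ and $m$. Take $K$ and $P$ from Lemma 2, and put $V=M\setminus K^{m-1}$.

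Replace each open $m$-simplex $\sigma$ by $\theta_\sigma$ disjoint normal graphs over it. Choose the normal sections to be $C^1$-small, to tend to zero at $\partial\sigma$, and to be small compared with the distance to the other $m$-simplices. Their union $\Gamma$ is an oriented submanifold, closed in $V$. We may assume that
$$\mathcal H^m(\Gamma)\le\mathbf M(T)+2\varepsilon,$$
and that $[\![\Gamma]\!]-P$ bounds a chain of mass at most $\varepsilon$. The Pontryagin–Thom map $f\colon V\to\mathrm{MSO}(n)\subset Y'$ of $\Gamma$ satisfies $f^*u=x|_V$.

Next we choose a closed set $S$ and a map $g\colon W=M\setminus S\to Y'$ with $g^*u=x|_W$.

In case (a), put $S=K^{m-c}$ and $Y'=Y$. Then $W$ deformation retracts to the $(n+c-1)$-skeleton of the dual cell decomposition, so Theorem 1 provides $g$.

In case (b), put $S=\emptyset$, and let $\Sigma_0$ be the given representative. A thin tubular neighbourhood $N$ of its Bockstein is the disc bundle of a marked bundle, which we attach to $Y$ to form $Y'$. Let $g$ be the identity on $N$, and the Pontryagin–Thom map of $\Sigma_0$ outside $N$. The classes $g^*u$ and $x$ agree outside $N$. They are therefore equal, because the Bockstein has codimension $n+1$.

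In both cases $V$ deformation retracts to an $n$-dimensional complex. So by (2) the maps $f$ and $g|_V$ are homotopic.

Choose an open neighbourhood $U$ of $K^{m-1}$ with $\mathcal H^m(\Gamma\cap U)\le\varepsilon$. Apply Lemma 3 in $W$, with the sets $Z_j=K^j\setminus S$ for $j\le m-1$ and the neighbourhood $U\setminus S$. This gives $\Phi$ and $U'$.

Using a cut-off function as homotopy parameter, we obtain a map $W\to Y'$ which equals $g$ near $Z_{m-1}$ and equals $f$ near $W\setminus U'$. Lemma 1 turns it into a $\mathbb Z_k$-submanifold $\Sigma'$ of $W$ which agrees with $\Gamma$ outside $U'$.

The area of $\Sigma'$ may be infinite, but it is locally finite. So there is a positive continuous function $e$ on $W$ with $\int_{\Sigma'}e\le\varepsilon$. By (iii) there is a diffeomorphism $\Phi'$ of $W$, equal to the identity outside $U$, whose Jacobians on $m$-planes differ from those of $\Phi$ by at most $e$. Put $\Sigma=\Phi'(\Sigma')$. Then $\Sigma=\Gamma$ outside $U$. By (ii) the Jacobians of $\Phi$ vanish on $U'$, so (i) gives
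$$\mathcal H^m(\Sigma\cap U)\le C_{m-1}^{\,m}\,\mathcal H^m(\Gamma\cap U)+\varepsilon\le C\varepsilon .$$
This proves the area estimate.

The boundary mod $k$ of $[\![\Sigma]\!]$ is supported in $S$. Since $c\ge2$, it vanishes by (F4). Therefore $[\![\Sigma]\!]-[\![\Gamma]\!]$ is a cycle of mass at most $C\varepsilon$, and by (F3) it bounds a chain of mass at most $C\varepsilon$. Adding the fillings of $[\![\Gamma]\!]-P$ and $P-T$ gives $R$. $\square$

*Remark* 2. If $m<c$, then $K^{m-c}$ is empty. So in these dimensions every class is represented by a planar $\mathbb Z_k$-submanifold. For $k$ a power of $2$ this covers all $m\le n$.

## 4. Cohomological obstructions

We now show that the dimension $m-c$ in Theorem 2 cannot be lowered. The result needs no area bound, and allows arbitrary closed singular sets.

**Theorem 3.** *For all $k\ge3$, $n\ge1$ and $m\ge c+2$ there are a closed oriented $(m+n)$-manifold $M$ and a class $\tau\in H_m(M;\mathbb Z_k)$ with the following property. If $S\subset M$ is closed and a $\mathbb Z_k$-submanifold represents $\tau$ on $M\setminus S$, then $\mathcal H^{m-c}(S)>0$.*

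Let $\beta$ be the Bockstein operator for $\mathbb Z_k\to\mathbb Z_{k^2}\to\mathbb Z_k$. For an odd prime, let $Q_1$ be the Milnor primitive of degree $2p-1$, which is a derivation.

**Lemma 4.** *Let $x\in H^n(W;\mathbb Z_k)$ be the dual class of a $\mathbb Z_k$-submanifold $\Sigma\subset W$, with $k\ge3$. Then $x\cup\beta x=0$. If $p<\infty$, then also $Q_1\bar x=0$, where $\bar x$ is the reduction of $x$ mod $p$.*

*Proof.* Let $N$ be a thin tubular neighbourhood of $\delta$, so that $\Sigma\cap\partial N$ consists of disjoint sections $s_1,\dots,s_k$. Stereographic projection from $s_1$ identifies $\partial N\setminus s_1$ with a vector bundle over $\delta$. In this bundle $s_2-s_3$ is a nowhere zero section; here we use $k\ge3$. Multiplying it by a sufficiently large function gives a section of $\partial N$ disjoint from all the $s_i$.

Thus the inclusion of $\delta$ is homotopic to a map into $W\setminus\Sigma$, where $x$ vanishes. Hence $x$ vanishes on $\operatorname{int}N$.

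On $W\setminus\delta$ the class $x$ is dual to an oriented submanifold. So it has an integral lift there, and $\beta x$ vanishes on $W\setminus\delta$. The two open sets $\operatorname{int}N$ and $W\setminus\delta$ cover $W$, which gives $x\cup\beta x=0$.

For the second claim, the proper $\mathbb Z_k$-bordism class of $\Sigma$ is an element of $(\mathrm{MSO}/k)^n(W)$ with Thom image $x$. The mod $p$ cohomology of $\mathrm{MSO}/k$ is the tensor product of that of $\mathrm{MSO}$ and that of the Moore spectrum. The first factor lies in even degrees, and the second in degrees $0$ and $1$. So $Q_1$ vanishes on both factors, and hence on the Thom class. $\square$

The second obstruction is the classical one of Thom [11]. The first is unstable. An obstruction of the same shape for integral classes of codimension three, namely $x\cup\mathcal P^1x$ mod $3$, was used by Bohr, Hanke and Kotschick [2].

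**Lemma 5.** *Let $S\subset M$ be closed with $\mathcal H^{j}(S)=0$, where $j\ge1$. Then restriction $H^{m+n-j}(M;\mathbb Z_q)\to H^{m+n-j}(M\setminus S;\mathbb Z_q)$ is injective for every $q\ge2$.*

*Proof.* By [9, Chapter VII] the covering dimension of $S$ is less than $j$. Duality gives
$$H_{m+n-j}(M,M\setminus S;\mathbb Z_q)\cong\check H^j(S;\mathbb Z_q)=0.$$
So the inclusion of $M\setminus S$ is surjective on homology in degree $m+n-j$. With $\mathbb Z_q$ coefficients, cohomology is the dual of homology, and the claim follows. $\square$

*Proof of Theorem 3.* By Lemmata 4 and 5 it suffices to find $M$ and $x\in H^n(M;\mathbb Z_k)$ such that $x\cup\beta x\ne0$ if $c=n+1$, and $Q_1\bar x\neq0$ if $c=2p-1$. In either case the non-zero class has degree $n+c$. Taking products with spheres raises $m$ and preserves these conditions, so one value $m\le c+2$ is enough.

Write $L_q^{2j+1}$ for a lens space with fundamental group $\mathbb Z_q$. Let $z$ generate its first cohomology mod $q$, and let $y$ be the mod $q$ Bockstein of $z$.

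Suppose that $c=n+1$. If $n=1$, take $M=L^3_k$ and $x=z$. Then $x\cup\beta x=zy\ne0$, and $m=c$. If $n\ge2$, take
$$M=L^3_k\times S^{n-1}\times S^n,\qquad x=zt+s,$$
where $t$ and $s$ are the generators of the two spheres. Then $\beta x=yt$, and $t^2=0$ gives $x\cup\beta x=syt\ne0$. Here $m=c+1$.

Suppose that $c=2p-1<n+1$, so that $n\ge5$. We use products of lens spaces as in [11] and [2]. Take
$$M=L^{2p+1}_p\times L^3_p\times S^{n-3},$$
for which $m=c+2$. Multiply the integral Bockstein of $z_1z_2$ by the generator $t$ of the sphere, and let $x$ be the reduction mod $k$. Then $\bar x=(y_1z_2-z_1y_2)t$. Since $Q_1z_i=\pm y_i^p$, $Q_1y_i=0$ and $y_2^2=0$, we obtain $Q_1\bar x=\pm y_1^py_2t\neq0$. $\square$

*Remark* 3. Theorem 2(a) produces planar submanifolds, while Theorem 3 allows the sheets to meet in any way at all. So the optimal codimension $c$ is the same for every condition on the normal data of the Bockstein that lies between these two extremes.

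## 5. Further examples

The definition of a $\mathbb Z_k$-manifold labels the sheets globally. In an area-minimising cycle the sheets may instead be permuted as one moves along the junction. In even codimension the first obstruction of Lemma 4 survives this, for cycles mod $3$.

Call a point in the support of a cycle $T$ mod $3$ *classical* if near it $T$ has one of two forms. Either it is an oriented $C^1$ submanifold, or it consists of three $C^1$ sheets with a common boundary, whose conormals are distinct and span a plane. Let $S(T)$ be the closed set of the remaining points of the support.

**Proposition 1.** *Let $n$ be even and $m\ge n+2$. There are a closed oriented $(m+n)$-manifold $M$ and a class $\tau\in H_m(M;\mathbb Z_3)$ such that, for every Riemannian metric, every cycle $T$ in $\tau$ satisfies $\mathcal H^{m-n-1}(S(T))>0$.*

*Proof.* Take $L^3_3\times S^{n-1}\times S^n$, multiplied by $S^{m-n-2}$ if $m>n+2$. Let $\tau$ be dual to $x=zt+s$, so that $x\cup\beta x\neq0$. By Lemma 5 it suffices to show that this product vanishes on $W=M\setminus S(T)$.

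Let $\delta\subset W$ be the locus of triple junctions. The vectors orthogonal to all three sheets form a bundle $\eta\to\delta$ of rank $n-1$. Moving a short distance in these directions gives a map $S(\eta)\to W$ which misses the support of $T$. Hence $x|_\delta$ pulls back to zero on $S(\eta)$.

The rank of $\eta$ is odd, so its twisted Euler class has order at most two. By the Gysin sequence, pullback to $S(\eta)$ is injective mod $3$. Thus $x$ vanishes on $\delta$, and so on a neighbourhood of $\delta$. As before $\beta x$ vanishes on $W\setminus\delta$, and we conclude that $x\cup\beta x=0$ on $W$. $\square$

At a triple junction of an area-minimising cycle the three unit conormals sum to zero, so such points are classical. For $n=2$, Proposition 1 therefore gives classes in which every minimiser, for every metric, has singularities other than triple junctions on a set of dimension at least $m-3$. For comparison, the regularity theory of [6] gives the general upper bound $m-2$.

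We have not determined all the cases in which Theorem 2(a) is sharp in the two borderline dimensions $m=c$ and $m=c+1$.
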